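\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Common surgeries on pairs of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two distinct slopes $p/q$ and $p/q'$ with $|q|,|q'|\geq 8$
give the same oriented three-manifold on some pair of knots in $S^3$, apart
from an explicit set of pairs $(q,q')$ of density zero. If the ratio of the
denominators is not that of a cabling, then the numerators which occur form a
sparse infinite set, and only finitely many of them occur for pretzel knots.
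\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

For a knot $K\subset S^3$ and $r\in\Q$, write $S^3_r(K)$ for the oriented
manifold obtained by $r$-surgery on $K$. The purely cosmetic surgery problem
asks whether two slopes on one nontrivial knot can give the same oriented
manifold. Following the work in \cite{NiWu,Hanselman,SS,DLME}, a negative answer
has been announced in \cite{OpenAI}. Once the knot is allowed to change,
coincidences do occur, and we are led to the following question.

\begin{ques}\label{q:main}
For which slopes $p/q\neq p/q'$ are there knots $K,K'\subset S^3$ and an
orientation-preserving diffeomorphism $S^3_{p/q}(K)\cong S^3_{p/q'}(K')$?
\end{ques}

We call such slopes \emph{shared}. Here $p>0$, the fractions are reduced, and
the knots may be trivial.

For equal slopes and distinct knots the analogous question appears in
\cite{NiZhang}, and Hayden--Piccirillo--Wakelin \cite{HPW} showed that every
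slope occurs. For distinct slopes, examples come from lens spaces, from torus
knots and cables \cite{Moser,Gordon}, and from links with two unknotted
components \cite{Lickorish,Brakes}. In the other direction, the linking form
forces $qq'$ to be a square modulo $p$. Kegel--Schmalian \cite{KS} proved that
every nontrivial knot has infinitely many surgeries with no second description,
and they found further families of coincidences. We are not aware of an earlier
classification in which both knots are arbitrary.

Our answer is phrased in terms of a Euclidean algorithm. Fix nonzero integers
$q\neq q'$ with $|q|\geq|q'|$. A pair of integers $(p,w)$ with $p\geq1$ is
\emph{admissible} if
\[
k(p,w)=\frac{|w^2qq'-1|}{p}
\]
is an integer. The \emph{descent} of an admissible pair proceeds as follows:
replace $w$ by the integer in $[0,p/2]$ congruent to $\pm w$ modulo $p$; if now
$k(p,w)<p$, replace $p$ by $k(p,w)$ and repeat. The process stops at a
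\emph{terminal} pair, that is, one with $0\leq 2w\leq p\leq k(p,w)$. An
admissible pair with $w\geq0$ is \emph{standard} if one of the following holds:
\begin{itemize}
\item[(S1)] $w\leq1$;
\item[(S2)] $wq\equiv\pm1\pmod p$;
\item[(S3)] $w\geq 2$ and $p=wb|q'|\pm1$ for an integer $b\geq2$ prime to $w$.
\end{itemize}
Finally, the denominators $q,q'$ are \emph{exceptional} if $qq'>0$ and there are
orderings $(q_0,q_1)$ of $(|q|,|q'|)$ and $(w,b,c)$ of $(2,3,5)$ such that
\begin{itemize}
\item $q_0b^2=q_1c^2$, or
\item for some $\eps=\pm1$, the number $(wbq_0-\eps)/c$ is an integer dividing
$wq_1-\eps b$.
\end{itemize}
The last condition confines $q_1$ to boundedly many residue classes with moduli
larger than $q_0$. Hence only $O(N\log N)$ pairs with $|q|\leq N$ are
exceptional.

\begin{thm}\label{thm:main}
Suppose that $|q|\geq|q'|\geq8$, and that $q\neq q'$ are not exceptional. Then
$p/q$ and $p/q'$ are shared if and only if, for some $w$, the pair $(p,w)$ is
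admissible and its descent ends at a standard pair.
\end{thm}

For example, if $1<p<4969$, then $p/8$ and $p/9$ are shared exactly when
$p=72w^2-1$ for some $w$. The linking form, in contrast, permits every prime
$p\equiv\pm1\pmod 8$. This sparseness is general, and cabling is the only way
around it. The next two results include the exceptional denominators.

\begin{thm}\label{thm:count}
Fix $q\neq q'$ with $|q|\geq|q'|\geq8$, and let $R(N)$ be the number of
$p\leq N$ for which $p/q$ and $p/q'$ are shared. If $q/q'$ is the square of an
integer, then $R(N)\gg N$. Otherwise $N^{1/2}\ll R(N)\ll N^{2/3}$.
\end{thm}

\begin{thm}\label{thm:thick}
Suppose that $S^3_{p/q}(K)\cong S^3_{p/q'}(K')$, where $|q|\geq|q'|\geq8$ and
$q/q'$ is not the square of an integer. If one of the two knots has knot Floer
thickness at most $t$, then
\[
p\leq|qq'|\cdot\max\{|q|,\,4t+12\}^2+1 .
\]
In particular, this holds with $t=1$ if one of the knots is a pretzel knot.
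\end{thm}

Some lower bound on the denominators is needed, since for $|qq'|\leq4$ the
linking form is the only obstruction (Corollary~\ref{cor:small}). We do not
settle Question~\ref{q:main} for the remaining denominators with $|q'|\leq7$.
For exceptional denominators we leave finitely many terminal pairs undecided,
all with $w\in\{2,3,5\}$.

The plan of the proof resembles the treatment of pretzel knots by Stipsicz
and Szab\'o \cite{SS}, which builds on \cite{Hanselman}. One confines the Floer
invariants to a narrow band, shows that a coincidence of surgeries needs more
room except in a few families, and treats those families as a Diophantine
problem. In \cite{SS} the band is supplied by a bound on the thickness, and we
use that bound for Theorem~\ref{thm:thick}. An arbitrary knot has no such bound,
but its contribution to the correction terms is still confined to a band of
width $p/|q|$. Comparing correction terms under an affine map of spin$^c$
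structures is a familiar method, see \cite{Rasmussen,Greene,McCoy,KS}; the
identity we extract from it is an analogue of the Torres formula for the
Alexander polynomial of a link.

Section~\ref{sec:descent} shows that the descent can be carried out on knots,
and constructs the shared slopes. Section~\ref{sec:obstruction} derives the
obstruction, which is analyzed in Section~\ref{sec:progressions}.
Theorems~\ref{thm:main} and~\ref{thm:count} are proved in
Section~\ref{sec:terminal}, and Theorem~\ref{thm:thick} in
Section~\ref{sec:thickness}.

\section{Constructions of common surgeries}
\label{sec:descent}

Suppose that $Y=S^3_{p/q}(K)\cong S^3_{p/q'}(K')$. Let $\mu,\mu'\in H_1(Y)$ be
the classes of the meridians, and $\xi,\xi'$ those of the cores of the two
surgeries. Each of them generates $H_1(Y)\cong\Z/p$, and $\mu=\pm q\xi$,
$\mu'=\pm q'\xi'$.

\begin{defn}
The pair $(p,w)$ is \emph{realized} if there is such a diffeomorphism with
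$\xi'=\pm w\mu$.
\end{defn}

This condition depends only on $\pm w$ modulo $p$. By taking mirror images, it
is unchanged if both $q$ and $q'$ change sign. The slopes are shared exactly
when some $(p,w)$ is realized.

\begin{lem}\label{lem:move}
A realized pair $(p,w)$ is admissible, and $(k(p,w),w)$ is also realized.
Consequently an admissible pair is realized if and only if the terminal pair of
its descent is.
\end{lem}

\begin{proof}
On the boundary of a knot exterior with meridian $m_0$ and longitude $\lambda$,
a slope $\beta$ has surgery coefficient
\begin{equation}\label{eq:slope}
\frac{\beta\cdot\lambda}{(m_0\cdot\beta)(m_0\cdot\lambda)},
\end{equation}
however the three curves are oriented.

Isotope the core of the second surgery off the first surgery solid torus, to get
a knot $J\subset S^3\setminus K$. Sliding $J$ across a meridian disk of that
solid torus changes $\ell k(J,K)$ by $\pm p$, so we can arrange that
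$\ell k(J,K)=w$. Let $m,l$ be the meridian and longitude of $J$ in $S^3$.

The exterior of $J$ in $Y$ is the exterior of $K'$. Its null-homologous slope is
$\lambda=w^2q\,m+p\,l$. The meridian of $K'$ has distance $|q'|$ from $m$, so it
can be written as $m_0=a\,m+q'l$. Now $m$ has coefficient $p/q'$ on $K'$, and
\eqref{eq:slope} gives $m_0\cdot\lambda=-1$, that is,
\[
pa=w^2qq'-1 .
\]
So $(p,w)$ is admissible. It follows that $\xi'=\pm w\mu$ is equivalent to
$\xi=\pm w\mu'$, and the definition is symmetric in the two knots.

Next consider $Y_1=S^3_{a/q'}(J)$; here $a\neq0$ because $q\neq q'$. Surgery with
coefficient $p/q$ on $K\subset Y_1$ gives $S^3$, so $K$ is the core of a second
surgery description of $Y_1$. In the meridian and longitude $m_K,l_K$ of $K$, the
data of that description are $\beta=m_K$, $m_0=p\,m_K+q\,l_K$ and
$\lambda=w^2q'm_K+a\,l_K$. By \eqref{eq:slope} its coefficient is $a/q$. Since
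$K$ is homologous to $wm$, the pair $(|a|,w)$ is realized, after taking mirror
images if $a<0$. The last claim holds because $k(k(p,w),w)=p$.
\end{proof}

\begin{rem}
The same computation shows that $(p,w)$ is realized exactly when some
two-component link with linking number $w$ gives $S^3$ under
$(p/q,a/q')$-surgery, where $pa=w^2qq'-1$. So Theorem~\ref{thm:main} can also be
read as a result on the coefficients of two-component surgery diagrams of $S^3$.
\end{rem}

\begin{lem}\label{lem:standard}
Every standard pair is realized.
\end{lem}

\begin{proof}
Let $U$ be the unknot and $L(p,q)=S^3_{p/q}(U)$. If $w=0$ then $p=1$, and we take
$Y=S^3$. If $w=1$ then $qq'\equiv1\pmod p$, and the diffeomorphism
$L(p,q)\cong L(p,q')$ exchanging the Heegaard solid tori has $\xi'=\pm\mu$. In
case (S2), admissibility gives $q\equiv q'\pmod p$, and Rolfsen twists give
$L(p,q)\cong L(p,q')$ with $\xi'=\pm\xi=\pm w\mu$.

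In case (S3) we may assume that $q'>0$. Admissibility gives $wq\equiv\pm b$, and
so $q\equiv q'b^2\pmod p$. View the torus knot $K'=T_{w,b}$ as a cable of $K=U$
with winding number $b$. By \cite{Moser,Gordon},
\[
S^3_{p/q'}(T_{w,b})\cong S^3_{p/(q'b^2)}(U)\cong L(p,q).
\]
Here $\mu=\pm b\mu'$, hence $\xi=\pm w\mu'$.
\end{proof}

\begin{cor}\label{cor:small}
If $|qq'|\leq4$, then $p/q$ and $p/q'$ are shared if and only if $qq'$ is a square
modulo $p$.
\end{cor}

\begin{proof}
The condition says that some $(p,w)$ is admissible. A terminal pair with $w\geq2$
would satisfy $(2w+1)^2\leq p\cdot k(p,w)\leq4w^2+1$. So every terminal pair
satisfies (S1), and the two lemmas apply.
\end{proof}

\section{Obstructions from correction terms}
\label{sec:obstruction}

\subsection{One surgery description}

Knot Floer homology associates to $K$ integers $V_0\geq V_1\geq\dots\geq0$, which
vanish eventually and satisfy $V_n-V_{n+1}\leq1$. For $p,q>0$ the rational
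surgery formula \cite{OSzRat} identifies $\mathrm{Spin}^c(S^3_{p/q}(K))$ affinely
with $\Z/p$. For a suitable orientation of the meridian, adding its Poincar\'e
dual changes $i$ to $i+q$. We orient the core so that $\mu=q\xi$; then adding
$\xi$ changes $i$ to $i+1$.

\begin{thm}[Ni--Wu, {\cite[Proposition~1.6]{NiWu}}]\label{thm:NiWu}
For $p,q>0$ we have
\[
d(S^3_{p/q}(K),i)=d(L(p,q),i)-2\max\{V_{|\lfloor n/q\rfloor|}: n\equiv i \bmod p\}.
\]
\end{thm}

Put $F(i)=\frac12d(S^3_{p/q}(K),i)$ and $f(i)=\frac12d(L(p,q),i)$, and let
$s=s(q,p)$ be the Dedekind sum. The recursion of \cite[Proposition~4.8]{OSzAbs}
and Dedekind reciprocity give the following standard formulae (see also
\cite{JRW}):
\begin{gather}
f(i+q)-f(i)=\frac{2i+1-p}{2p}\quad(0\leq i<p),\label{eq:step}\\
f(0)=\frac{3s}{2}+\frac{p-1}{4p},\qquad \sum_i f(i)=\frac{ps}{2}.\label{eq:dedekind}
\end{gather}
Summing \eqref{eq:step}, we get for integers $|n|\leq p/q$ that
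\begin{equation}\label{eq:fnq}
f(nq)=f(0)+\frac{qn^2-(q-1)n}{2p}-\frac{|n|}{2}.
\end{equation}
Both $f$ and $F$ are invariant under $i\mapsto q-1-i$.

An odd integer $u>0$ is a \emph{jump} of $K$ if $V_{(u-1)/2}>V_{(u+1)/2}$, and it
is \emph{short} if $qu<p$. Let $\Sigma$ be the sum of the short jumps, and $h$ the
number of the other jumps. Let $v$ be the largest short jump, with $v=-1$ if there
is none. The band mentioned in the introduction is the inequality
\begin{equation}\label{eq:band}
qv<p .
\end{equation}
Writing $\{\cdot\}$ for the fractional part, define an odd $p$-periodic function
on $\Z+\frac12$ by
\[
g(j)=\Big\{\frac jp\Big\}-\frac12+
\sum_{u\text{ short}}\big(\mathbf 1_{j\equiv u/2}-\mathbf 1_{j\equiv-u/2}\big).
\]
Note that $|g|<\frac12+\frac1{2q}$ when $q\geq 2$. We call $(i,i+1)$ an
\emph{edge}, and give it the \emph{label} $j\in\Z+\frac12$ determined modulo $p$ by
$i+1\equiv q(j+\frac12)$.

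\begin{lem}\label{lem:edges}
With this notation the following hold.
\begin{enumerate}
\item Along an edge with label $j$ we have $F(i+1)-F(i)=g(j)$.
\item $\sum_iF(i)=\frac12ps-hp-q\Sigma$.
\item At the ends of an edge with label $\pm v/2$, the values of $F$ are
$\Psi\pm\big(\frac14+\frac v{4p}\big)$, where
\[
\Psi=\frac{3s}2+\frac{q(v^2-1)}{8p}-\frac{v+1}4-h .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $I_u$ be the set of the $qu$ integers $n$ with
$-q\frac{u-1}2\leq n<q\frac{u+1}2$. By Theorem~\ref{thm:NiWu}, the difference
$f(i)-F(i)$ counts the jumps $u$ for which $I_u$ meets the residue class of $i$. A
jump which is not short is counted for every $i$. This proves (2).

By \eqref{eq:step}, the difference $f(nq)-f(nq-1)$ grows by $1/p$ when $n$ grows by
one, except at $n\equiv0$, where it grows by $1/p-1$. Its sum over a period
vanishes, so it equals $\{(n-\frac12)/p\}-\frac12$. The two ends of each short
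$I_u$ give the other terms of $g$, which proves (1).

For (3), put $n=\frac{v+1}2$. The edge $(nq-1,nq)$ has label $v/2$, and
$g(v/2)=\frac12+\frac v{2p}$. The value $F(nq)=f(nq)-h$ is given by
\eqref{eq:dedekind} and \eqref{eq:fnq}. The symmetry $i\mapsto q-1-i$ changes the
signs of the labels, and so covers the label $-v/2$.
\end{proof}

\subsection{Two surgery descriptions}
\label{ss:two}

From now on it is convenient to make the denominators positive. After taking
mirror images where necessary, a realized pair $(p,w)$ with $w\geq1$ gives
\[
Y=S^3_{p/q}(K)\cong e\,S^3_{p/q'}(K'),\qquad q,q'\geq8,\qquad pk=w^2qq'-e,
\]
where $e=\pm1$ records the orientation and $k=k(p,w)$. If $q=q'$ then $e=-1$.
Primes will denote the data of $K'$, so that $F=eF'$ on $\mathrm{Spin}^c(Y)$.

For $j\in\Z+\frac12$ let $\sigma(j)=\frac12\operatorname{sign}(j)$, except that the
sign is reversed when $2|j|$ is a short jump. On $D=\Z+\frac{w-1}2$ define
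\[
P(\alpha)=\sigma(\alpha+\tfrac w2)-\sigma(\alpha-\tfrac w2)\in\{0,\pm1\}.
\]
This function is even, and its sum over each residue class modulo $w$ is $1$. The
largest point of its support is $\frac{w+v}2$. Each short jump $u$ adds $1$ at
$\pm\frac{w+u}2$ and subtracts $1$ at $\pm\frac{w-u}2$, so
\begin{equation}\label{eq:moment}
\sum_\alpha\alpha^2P(\alpha)=\frac{w(w^2-1)}{12}+2w\Sigma .
\end{equation}
If $2w\leq p$, then by \eqref{eq:band} the supports of $P$ and $P'$ lie in
$(-p/2,p/2)$, and we regard both as functions on $D/p\Z$.

\begin{prop}\label{prop:torres}
Suppose that $0<2w\leq p$. Then $P(\alpha)=P'(\alpha')$ whenever
$wq\alpha-\alpha'\in pD$.
\end{prop}

\begin{proof}
Since $g'$ is odd, Lemma~\ref{lem:edges}(1) for $K'$ remains true if we reverse
$\xi'$ and $\mu'$ and change the signs of the labels. So we may assume that
$\xi'=w\mu$, and then $\xi=ew\mu'$.

Take a spin$^c$ structure $y$. Let $j$ be the label of $(y,y+\xi)$, and let $j'$ be
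$e$ times the label of $(y,y+\xi')$. Then
\[
F(y+\xi)-F(y)=g(j),\qquad F(y+\xi')-F(y)=g'(j').
\]
Translation by $\xi'$ adds $w$ to $j$, and translation by $\xi$ adds $w$ to $j'$.
Going around the square with vertices $y$, $y+\xi$, $y+\xi+\xi'$ and $y+\xi'$, we
find
\[
g(j+w)-g(j)=g'(j'+w)-g'(j').
\]
With $\alpha=j+\frac w2$ and $\alpha'=j'+\frac w2$, the two sides are
$w/p-P(\alpha)$ and $w/p-P'(\alpha')$.

It remains to relate $\alpha$ and $\alpha'$. The function $F-f$ takes integer
values, and $y$ has index $i=q(j+\frac12)-1$. Applying \eqref{eq:step} $w$ times,
we obtain modulo $1$ that
\[
\frac{j'}p-\frac12\equiv F(y+w\mu)-F(y)\equiv
\sum_{n=0}^{w-1}\frac{2(i+nq)+1-p}{2p}=\frac{wq\alpha-w/2}{p}-\frac w2 .
\]
This says that $wq\alpha-\alpha'\in pD$. As $y$ varies, $\alpha$ takes every value
in $D/p\Z$.
\end{proof}

\section{The lattice points of a terminal pair}
\label{sec:progressions}

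In this section $(p,w)$ is a realized terminal pair with $w\geq2$, and
$q\geq q'\geq8$. Since $p$ is prime to $w$ and $p^2\leq pk\leq w^2q^2+1$, we have
\[
2w<p<wq .
\]
By \eqref{eq:band} it follows that $v<w$. So the support of $P$ meets each residue
class modulo $w$ at most twice. The values there are $\pm1$ and sum to $1$. Hence
$P$ is the characteristic function of a complete residue system modulo $w$, and by
Proposition~\ref{prop:torres} so is $P'$.

Matching the two supports, we obtain a set $X=-X$ of $w$ points
$(\alpha,\gamma,\alpha',\gamma')\in D^4$ with
\begin{equation}\label{eq:lattice}
\begin{aligned}
p\gamma&=wq\alpha-\alpha', &\qquad k\alpha&=wq'\gamma+\gamma',\\
p\gamma'&=wq'\alpha'-e\alpha, & k\alpha'&=wq\gamma'+e\gamma .
\end{aligned}
\end{equation}
The first row defines $\gamma$ and $\gamma'$, and the second row follows from it.
(If $w$ is even then $k$ is odd, so $\gamma'\in D$.) Each of the four coordinates
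runs through a complete residue system modulo $w$. The largest values of $2\alpha$
and $2\alpha'$ are $w+v$ and $w+v'$.

Our aim is to show that $X$ lies on a line. Let $\|x\|$ denote the distance from
$x$ to the nearest integer.

\begin{lem}\label{lem:progression}
Let $w\geq4$, and let $S=-S\subset D$ be a complete residue system modulo $w$ with
$2\max S=w+v$. Let $\gamma\colon S\to D$ be an odd function whose values are
distinct modulo $w$. Suppose that there is $\theta>1$ with $\theta v<w$ and
$|\theta\alpha-\gamma(\alpha)|<\frac16$ for all $\alpha\in S$. Then
$\gamma(\alpha)$ is a constant multiple of $\alpha$.
\end{lem}

\begin{proof}
Put $d=w-v\geq1$; its parity is opposite to that of $w$. The set $S$ contains every
$\alpha\in D$ with $|\alpha|<d/2$. For $0<\alpha<w$ it contains $\alpha$ or
$w-\alpha$. Suppose that the conclusion fails.

\smallskip
{\bf Case I}: $d\geq3$. Let $n$ be an integer nearest to $\theta$ if $w$ is odd,
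and an odd integer nearest to $\theta$ if $w$ is even. Put $\eta=|\theta-n|$. For
$\alpha\in S$ the number $\gamma(\alpha)-n\alpha$ is an integer, so
$\|\eta\alpha\|<\frac16$. This integer is nonzero for some positive $\alpha\in S$,
and there $\eta\alpha>\frac56$.

Thus the progression $\eta\alpha$, $\alpha\in D$, crosses $[\frac16,\frac56]$ before
$\alpha$ reaches $w$. A term in this interval has $w-\alpha\in S$, so
$\|\eta\alpha-\eta w\|<\frac16$. Therefore some closed subinterval of length
$\frac16$ contains no term, and $\eta>\frac16$.

If $w$ is odd, then $1\in S$ gives $\eta<\frac16$, a contradiction. So $w$ is even,
and $\frac12\in S$ gives $\eta<\frac13$. Now $\frac32\eta$ and $\frac52\eta$ lie in
$(\frac16,\frac56)$, so $\frac32,\frac52\notin S$. It follows that $d=3$, that
$w-\frac32$ and $w-\frac52$ lie in $S$, and that $w\geq6$. Since
$\theta<\frac w{w-3}\leq2$, we have $n=1$ and $\eta(w-3)<3$.

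The integers $\gamma(\alpha)-\alpha$ at $w-\frac32$ and $w-\frac52$ differ by less
than $\frac23$, so they agree. Their common value is $1$, $2$ or $3$, because
$\frac16<\eta(w-\frac52)<3+\frac16$. So one of these two values of $\gamma$ is
congruent to $\pm\frac12=\gamma(\pm\frac12)$ modulo $w$, which is impossible.

\smallskip
In the remaining cases put $\eta=\theta-1$. Again $\|\eta\alpha\|<\frac16$ on $S$,
and $\eta\max S>\frac56$.

\smallskip
{\bf Case II}: $d=1$. Here $\eta(w-1)<1$ and $\eta(w-\frac12)>\frac56$. As
$w\geq4$, both numbers $\eta\frac{w\pm1}2$ lie in $(\frac16,\frac56)$. But one of
$\frac{w\pm1}2$ is in $S$.

\smallskip
{\bf Case III}: $d=2$. Here $w\geq5$ is odd, $\max S=w-1$, and
$\eta(w-1)<\frac83$. So $\gamma(w-1)$ is $w$ or $w+1$. The first value is excluded
by $\gamma(0)=0$, and therefore $\frac{11}6<\eta(w-1)<\frac{13}6$.

Suppose that $w=5$. If $2\in S$, then $\gamma(2)=3$ and $\gamma=\frac32\alpha$. If
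$3\in S$, then $\gamma(3)\in\{4,5\}$ is congruent to $\gamma(-4)$ or $\gamma(0)$.
Both alternatives are excluded.

For $w\geq7$ take $\alpha=\lfloor\frac{w+3}4\rfloor$. Then
$\frac\alpha{w-1}\in[\frac14,\frac38]$ and
$\frac{w-\alpha}{w-1}\in[\frac34,\frac56]$. Hence $\eta\alpha\in(\frac16,\frac56)$
and $\eta(w-\alpha)\in(\frac76,\frac{11}6)$. So neither $\alpha$ nor $w-\alpha$ lies
in $S$, a contradiction.
\end{proof}

\begin{prop}\label{prop:line}
The set $X$ lies on a line through the origin.
\end{prop}

\begin{proof}
For $w\leq3$ this follows from $X=-X$. Suppose that $w\geq4$ and that $X$ is not on
such a line. Lemma~\ref{lem:progression} with $\theta=wq/p$ gives $p\leq3(w+v')$.
If $p>wq'$, then $w+v'<2p/q'\leq p/4$, a contradiction. So $p<wq'$, and the lemma
also applies to $\alpha',\gamma'$ with $\theta=wq'/p$.

We will not use the order of $q$ and $q'$ again in this proof, so assume that
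$v\leq v'$. We have shown that
\begin{equation}\label{eq:window}
8v'<p\leq3(w+v).
\end{equation}
Thus $v\leq v'<3w/5$. The numbers $d=w-v$ and $d'=w-v'$ exceed $2w/5$, and by
parity $d\geq d'\geq3$.

Let $\kappa=1$ for odd $w$ and $\kappa=2$ for even $w$. By \eqref{eq:lattice}, any
two points of $X$ satisfy
\begin{equation}\label{eq:det}
\alpha_1\alpha_2'-\alpha_2\alpha_1'=p(\alpha_2\gamma_1-\alpha_1\gamma_2)\in\frac p\kappa\Z .
\end{equation}

\smallskip
{\bf Case I}: $w=4$. The positive values of $2\alpha$ are $\{1,3\}$ or $\{1,5\}$,
and likewise for $2\alpha'$. So the determinant of two independent vectors
$(2\alpha,2\alpha')$ has absolute value at most $10$, or equal to $14$, $16$, $24$
or $26$. It is a multiple of $2p$, where $p\geq9$ is odd. Hence $p=13$ and
$v=v'=1$, and the vectors are $(1,\pm5)$ and $(5,\mp1)$.

It follows that $4q$ and $4q'$ are congruent to $\pm5$ modulo $13$. As
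$8\leq q,q'<13$, we get $q=q'=11$, and so $e=-1$. But $s(11,13)=-\frac4{13}$, so by
Lemma~\ref{lem:edges}(2) both $\sum F$ and $\sum F'$ are negative. This contradicts
$F=-F'$.

\smallskip
{\bf Case II}: $w\geq5$. Since $d,d'\geq3$, there are points of $X$ with
$(\alpha,\alpha')=\frac1\kappa(1,a)$ and $\frac1\kappa(a',1)$. The integers $a,a'$
are odd if $w$ is even, and $aa'\equiv1\pmod{\kappa p}$ by \eqref{eq:det}. Every
point of $X$ has $\alpha'\equiv a\alpha\pmod p$. If $a=\pm1$, these congruences are
equalities and $X$ is on a line. Therefore
\begin{equation}\label{eq:aa}
|aa'|\geq\kappa p-1 .
\end{equation}

We claim that $\alpha'=a\alpha$ whenever $|\alpha|<d/2$. Put $L=w+v'<5p/8$, so that
any two values of $\alpha'$ differ by at most $L$. At the first positive $\alpha$
where the claim fails, the step from the previous value of $\alpha'$ is congruent
but not equal to $a$. Hence $|a|\geq p-L$. For odd $w$ this contradicts
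$|a|\leq L/2$.

For even $w$ a failure gives $d\geq5$ and $p-L\leq|a|\leq L$. The odd number
$\rho=2|a|-p$ then satisfies $|\rho|\leq2L-p<p-L$. If $|\rho|=1$, then
$a'\equiv\pm2\pmod p$, which is impossible for an odd number with $|a'|<5p/8$. So
$|\rho|\geq3$.

Start at $\alpha=\frac12\operatorname{sign}\rho$ and increase $\alpha$ in steps of
$2$, staying below $d/2$. Each step changes $\alpha'$ by
$\rho\operatorname{sign}a$ modulo $p$, and by exactly this amount because
$|\rho|<p-L$. So at these points $|\alpha'|=p/4+|\rho|\alpha/2$. The last of them
has $\alpha\geq d/2-2$, whence $3(d-4)\leq2L-p$. Together with $L\geq p/2$, this
gives $p\leq2(v+v')+8$. As $v,v'<p/8$, we get $p<16$, then $v,v'\leq1$, and then
$p\leq12\leq2w$. This contradiction proves the claim.

The proof of the claim did not use $v\leq v'$, so it applies to $a'$ as well.
Consequently $|a|(d-2)\leq w+v'$ and $|a'|(d'-2)\leq w+v$. By \eqref{eq:aa},
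\begin{equation}\label{eq:product}
(\kappa p-1)(d-2)(d'-2)\leq(w+v)(w+v').
\end{equation}
Now $w+v<4d$ and $w+v'\leq\frac58(p-1)$, so $\kappa(d-2)(d'-2)<\frac52d$. Since
$d\geq d'$, this forces $d'=3$ for even $w$, and $d'=4$ for odd $w$.

If $v<v'$, then \eqref{eq:window} gives $2v'<3(d'-2)$. So $(w,v,v')=(5,-1,1)$, which
violates \eqref{eq:product}.

If $v=v'$, then \eqref{eq:window} gives $2v<3d$, so $(w,v)$ is one of $(5,1)$,
$(6,3)$, $(7,3)$ and $(9,5)$. The first violates \eqref{eq:product}, since
$p\geq11$. For the other three, \eqref{eq:window} and \eqref{eq:product} leave
\[
p\in\{25,26,27\},\qquad p\in\{25,26\},\qquad p\in\{41,42\},
\]
respectively. In each case $p\leq9v$, so $q=q'=8$ and $e=-1$. Then $p$ must divide
$64w^2+1$, which equals $2305$, $3137$ and $5185$ respectively. None of the listed
values does.
\end{proof}

\section{The classification of terminal pairs}
\label{sec:terminal}

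With Proposition~\ref{prop:line} at hand, the problem becomes a small system of
Diophantine equations.

\begin{prop}\label{prop:terminal}
Suppose that both denominators have absolute value at least $8$, and that $(p,w)$ is
a realized terminal pair. Then either $(p,w)$ is standard, or the denominators are
exceptional and $w\in\{2,3,5\}$.
\end{prop}

\begin{proof}
We may assume that $w\geq2$, and use the notation of
Section~\ref{sec:progressions}. The points of $X$ are multiples $z\mathbf u$ of a
primitive vector $\mathbf u\in\Z^4$, with $z\in D$. Since each coordinate runs
through a complete residue system modulo $w$, so does $z$, and the entries of
$\mathbf u$ are prime to $w$. In particular they are nonzero.

As $|\alpha|,|\alpha'|<p/2$, the equations \eqref{eq:lattice} show that $\gamma$ has
the sign of $\alpha$, and $\gamma'$ that of $\alpha'$. So we can write
$\mathbf u=(b,c,\eps b',\eps c')$ with $b,c,b',c'>0$ and $\eps=\pm1$, and
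\begin{equation}\label{eq:system}
\begin{aligned}
pc&=wqb-\eps b', &\qquad kb&=wq'c+\eps c',\\
pc'&=wq'b'-e\eps b, & kb'&=wqc'+e\eps c .
\end{aligned}
\end{equation}
A common divisor of $b$ and $c$ divides $b'$ and $c'$. So $\gcd(b,c)=1$, and
likewise $\gcd(b',c')=1$.

Let $Z=2\max z\geq w-1$, so that $v=bZ-w$ and $v'=b'Z-w$. From $v<w$ and
$v'<p/8<wq/8$ we get $b\leq3<q'$ and $b'<2+q/4<q$. By \eqref{eq:band} and
\eqref{eq:system} we have $qc(bZ-w)<wqb+b'$, and similarly on the primed side.
Hence
\[
bcZ\leq w(b+c),\qquad b'c'Z\leq w(b'+c').
\]
If $b,c\geq2$, the first inequality gives $Z=w-1$ and
$\frac1w+\frac1b+\frac1c\geq1$. For pairwise coprime integers this means that
$\{w,b,c\}=\{2,3,5\}$. The same holds for $b',c'$.

\smallskip
{\bf Case I}: \emph{$\min\{b,c\}=\min\{b',c'\}=1$.} If $c=1$ and $b\geq2$, then
$p\geq2wq-b'>wq$, which is false. So $b=1$. If $b'=1$, then $wq\equiv\eps\pmod p$,
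which is (S2). Otherwise $c'=1$ and $p=wq'b'\pm1$, which is (S3).

\smallskip
In the other cases $Z=w-1$, and one of $\{w,b,c\}$ and $\{w,b',c'\}$ is $\{2,3,5\}$.

\smallskip
{\bf Case II}: \emph{$e=-1$.} We show that this cannot occur. The values of $z$ are
$w$ consecutive elements of $D$. So $v+1=(b-1)(w-1)$, and \eqref{eq:moment} gives
$24\Sigma=(b^2-1)(w^2-1)$. It follows that
\[
\frac{v^2-1}8+3\Sigma=\frac{(v+1)wb}4,
\]
and similarly on the primed side. Since $F=-F'$, Lemma~\ref{lem:edges}(2) gives
$\frac12(s+s')=h+h'+(q\Sigma+q'\Sigma')/p$. Substituting these formulae and then
using \eqref{eq:system}, we obtain
\begin{align*}
\Psi+\Psi'&=2(h+h')+\frac{v+1}4\Big(\frac{wqb}p-1\Big)
+\frac{v'+1}4\Big(\frac{wq'b'}p-1\Big)\\
&=2(h+h')+\frac{M+M'}4+\eps\,\frac{v-v'}{4p},
\end{align*}
where $M=(w-1)(b-1)(c-1)$ and $M'=(w-1)(b'-1)(c'-1)$.

Now consider the square from the proof of Proposition~\ref{prop:torres} which
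corresponds to $z=Z/2$. It has $2\alpha=w+v$ and $2\alpha'=\pm(w+v')$. So it has a
$\xi$-edge labelled $v/2$ and a $\xi'$-edge labelled $\pm v'/2$. At their common
vertex $F+F'=0$, and Lemma~\ref{lem:edges}(3) gives
$\Psi+\Psi'\leq\frac12+\frac{v+v'}{4p}$. As $h,h'\geq0$ and $v,v'<p/8$, we conclude
that $M+M'<3$. But one of $M,M'$ equals $8$, and both are nonnegative.

\smallskip
{\bf Case III}: \emph{$e=1$.} The system \eqref{eq:system} is now symmetric in the
two sides, so suppose that $\{w,b,c\}=\{2,3,5\}$.
\begin{itemize}
\item If $b'=1$, then $p=(wbq-\eps)/c$ divides $wq'-\eps b$.
\item If $c'=1$, then $k=(wcq'+\eps)/b$ divides $wq+\eps c$.
\item If $(b',c')=(c,b)$, then $(p+\eps)c=wqb$ and $(p+\eps)b=wq'c$, so
$qb^2=q'c^2$.
\item If $(b',c')=(b,c)$, then $q=q'$, which is excluded.
\end{itemize}
In the first three cases the denominators are exceptional.
\end{proof}

For the rest of this section we return to signed denominators.

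\begin{cor}\label{cor:wbound}
Suppose that $|q|\geq|q'|\geq8$ and that $q/q'$ is not the square of an integer. Then
every realized terminal pair has $w\leq|q|$. In particular, there are finitely many
of them.
\end{cor}

\begin{proof}
Only Case I of the previous proof needs an argument. If $b=b'=1$, then $p$ divides
$q-q'\neq0$, so $2w<p\leq2|q|$. If $b=c'=1$, eliminating $p$ from
\eqref{eq:system} gives
\[
w(|q|-|q'|b'c)=\eps(b'-ec).
\]
Both sides vanish only if $q=q'b'^2$. Otherwise $w\leq b'+c\leq b'c+1$, while
$8b'c\leq|q|+\frac12(b'c+1)$, and so $w\leq|q|$. Finally, $p$ divides $w^2qq'-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:move}, the slopes are shared exactly when some admissible $(p,w)$
descends to a realized terminal pair. Standard pairs are realized by
Lemma~\ref{lem:standard}, and Proposition~\ref{prop:terminal} shows that no other
terminal pair is.
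\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
If $q=b^2q'$, then $(wb|q'|\pm1,w)$ is standard for every $w\geq2$ prime to $b$, so
$R(N)\gg N$. In any case $(|w^2qq'-1|,w)$ descends to $(1,0)$, so $R(N)\gg N^{1/2}$.

For the upper bound, consider admissible pairs with $0\leq2w\leq p$. Those which
descend in one step to a given such pair $(n,u)$ have
\[
w=|u+jn|\quad(j\in\Z),\qquad p=|w^2qq'-1|/n>n .
\]
The value $j=0$ can occur only if $(n,u)$ is terminal. For $j\neq0$ we have
$p/n\geq63(w/n)^2$. Moreover $w/n\geq j$ for $j>0$, and $w/n\geq|j|-\frac12$ for
$j<0$. Therefore
\[
\sum_{j\neq0}\Big(\frac np\Big)^{2/3}\leq63^{-2/3}\,2^{4/3}\,\zeta(4/3)<\frac23 .
\]
So the sum of $p^{-2/3}$ over all pairs which descend to one terminal pair is
dominated by a geometric series. By Corollary~\ref{cor:wbound}, the sum of
$p^{-2/3}$ over all shared numerators converges. Hence $R(N)\ll N^{2/3}$.
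\end{proof}

\section{Thickness and pretzel knots}
\label{sec:thickness}

Let $\delta_{\min}$ and $\delta_{\max}$ be the extreme values of the grading
$\delta=A-M$ (Alexander minus Maslov) on $\widehat{\mathrm{HFK}}(K)$, with
coefficients in $\Z/2$. The \emph{thickness} of $K$ is
$\delta_{\max}-\delta_{\min}$. Counting the contributions of Kauffman states gives
the following bound.

\begin{prop}[Stipsicz--Szab\'o, {\cite[Proposition~3.4]{SS}}]\label{prop:SS}
No pretzel knot has thickness greater than $1$. \qed
\end{prop}

Small thickness forces the function $W(n)=V_{|n|}+|n|/2$ to be almost constant near
zero, and then to turn sharply.

\begin{lem}\label{lem:W}
Suppose that $K$ has thickness at most $t$, and let
$\delta_0=\max\{\delta_{\min},0\}$. Then for all $n\in\Z$,
\[
\max\{|n|,\delta_0\}\leq2W(n)\leq\max\{|n|,\delta_0+t+1\}.
\]
\end{lem}

\begin{proof}
Let $C$ be a model of $\mathrm{CFK}^\infty(K)$ generated by
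$\widehat{\mathrm{HFK}}(K)$. For a generator in filtration level $(i,j)$, the sum
$i+j$ exceeds its Maslov grading by a number in $[\delta_{\min},\delta_{\max}]$. For
$n\geq0$, the invariant $V_n$ is the least $m\geq0$ such that
$C\{i\leq m,\ j\leq m+n\}$ contains a cycle generating $H_0(C)$. This proves the
lower bound.

Suppose now that $m\geq0$ and $2m+n\geq\delta_{\max}$. Choose cycles
$z_1\in C\{i\leq0\}$ and $z_2\in C\{j\leq0\}$ generating $H_0(C)$, and write
$z_1+z_2=\partial y$. Each generator in $y$ has $i+j\leq2m+n+1$. So $y=y_1+y_2$ with
$y_1\in C\{i\leq m\}$ and $y_2\in C\{j\leq m+n\}$. The cycle
$z_1+\partial y_1=z_2+\partial y_2$ shows that $V_n\leq m$, and the upper bound
follows.
\end{proof}

If the descent has work to do, then $W$ must instead stay close to a parabola. The
two shapes are compatible only for small $w$.

\begin{prop}\label{prop:thick}
In the setting of Subsection~\ref{ss:two}, suppose that $K$ has thickness at most $t$
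and that $k<2w$. Then $w\leq4t+12$.
\end{prop}

\begin{proof}
Assume that $w\geq2$, and put $r=p/q$ and $\theta=w/r$. Since
$w^2qq'\leq pk+1\leq2wp$, we have $\theta\leq2/q'\leq\frac14$.

For $|n|\leq\frac{r-1}2$, Theorem~\ref{thm:NiWu} gives $F(nq)=f(nq)-V_{|n|}$. When $n$
and $n+w$ both lie in this range, \eqref{eq:fnq} shows that the difference
$G(n)=F((n+w)q)-F(nq)$ equals
\[
G(n)=\theta\Big(n+\frac{w-1}2\Big)+\frac w{2p}-W(n+w)+W(n).
\]
Since $w\mu=\pm\xi'$, this is a value of $g'$, so $|G(n)|<\frac9{16}$. Let
$n_0=\lfloor\frac{r-1}2\rfloor-w$, which is nonnegative because $r\geq4w$.

If $\delta_0\leq n_0$, then Lemma~\ref{lem:W} gives
\[
-\frac98<G(\delta_0)-G(\delta_0-w)\leq\theta w-\frac w2+t+1\leq-\frac w4+t+1,
\]
so $w\leq4t+8$. If $\delta_0>n_0$, then $W(n_0)-W(n_0-w)\leq\frac{t+1}2$, and
\[
\frac9{16}>G(n_0-w)>\frac w2-\theta\Big(\frac{3w}2+2\Big)-\frac{t+1}2
\geq\frac w8-1-\frac t2,
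\]
so $w\leq4t+12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
The diffeomorphism realizes a pair $(p,w)$ with $0\leq2w\leq p$; let $k=k(p,w)$. If
$k<2w$, then $w\leq4t+12$ by Proposition~\ref{prop:thick}, which does not assume any
order between the denominators. If $k\geq2w$, then $(\min\{p,k\},w)$ is a terminal
pair. It is realized by Lemma~\ref{lem:move}, so $w\leq|q|$ by
Corollary~\ref{cor:wbound}. In both cases the bound follows, because $p$ divides
$w^2qq'-1$. For pretzel knots we apply Proposition~\ref{prop:SS}.
\end{proof}

\end{document}
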